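# Myers–Perry black holes and black rings with scalar hair: existence for arbitrary spins and the exact mass gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that five dimensional Einstein gravity with one complex massive scalar field has regular, asymptotically flat black holes with synchronised hair. They exist near every rotating non-extremal Myers–Perry black hole, with two arbitrary spins, and near every Emparan–Reall black ring. All azimuthal indices with $w=m_1\Omega_1+m_2\Omega_2>0$ are allowed. As the field mass $\mu$ tends to $w$, the solutions converge locally to the vacuum one, but their mass exceeds it by $3\pi\mathcal N/8\mu^2\ge 2\pi/\mu^2$. Here $\mathcal N$ is the optimal constant of an explicit inequality on $\mathbb R^4$. We also prove that no hairy solutions approaching the vacuum can have a smaller excess, so this is the exact mass gap. Boson stars with arbitrary $(m_1,m_2)$ are included.

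## 1 Introduction and motivation

A complex scalar field of mass $\mu$ can remain in equilibrium around a rotating black hole (BH) if its frequency $w$ is synchronised with the horizon. In four dimensions such hairy BHs branch off from Kerr at linear bound states. They were found numerically in [1], and their existence near Kerr was proved in [2]. In five dimensions this starting point is missing, because the Myers–Perry (MP) solution shows no such bound states [3].

Five dimensional hairy BHs have nevertheless been found numerically in two special cases. Brihaye, Herdeiro and Radu [4] treated equal spins, using a scalar doublet. Herdeiro, Kunz, Radu and Subagyo [5] treated a single spin, and showed that in general one needs
$$w=m_1\Omega_1+m_2\Omega_2 .\tag{1}$$
In both cases the geometry tends locally to a vacuum BH as $w/\mu\to1$, while the mass does not. For boson stars this *mass gap* was traced to a scaling symmetry in [6]. The corresponding analysis with a horizon was left open in [4].

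The authors of [5] conjectured that solutions also exist with two unequal non-zero spins, and with a ring horizon. The later work on rings known to us concerns other models: self-interacting test fields on a fixed ring [7], and static rings with gauged self-interacting hair [8]. We know of no existence proof even for the cases computed in [4,5].

Here we prove both conjectures for $w/\mu$ near 1, and we determine the gap. The BH is neither small nor slowly rotating. The hair is a very wide cloud whose mass stays finite, so it cannot be reached by bifurcation from a linear mode. We obtain it by minimising a reduced action.

Section 2 sets up the model and states the results. Section 3 studies the vacuum and dilute limits, constructs the solutions and proves that the gap is sharp. Section 4 contains further remarks.

## 2 The general model

### 2.1 Action and matter content

With Newton's constant equal to one, the action is $\int\sqrt{-g}\,(R/16\pi-\mathcal L)$, where $\mathcal L=g^{ab}\partial_a\Psi^*\partial_b\Psi+\mu^2|\Psi|^2$. The field equations are
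$$G_{ab}=8\pi T_{ab},\qquad \Box_g\Psi=\mu^2\Psi,\qquad T_{ab}=2\,\mathrm{Re}\,\partial_a\Psi^*\partial_b\Psi-g_{ab}\mathcal L .\tag{2}$$

### 2.2 The general ansatz

A tensor is *admissible* if it is invariant under $\partial_t$, under $\eta_i=\partial_{\varphi_i}$, and under $(t,\varphi_i)\to(-t,-\varphi_i)$. Admissible metrics and scalar fields have the form
$$g=-N^2dt^2+H_{ij}(d\varphi_i-W_idt)(d\varphi_j-W_jdt)+\sigma,\qquad \Psi=e^{-iwt}\psi,\quad\psi=\phi\,e^{i(m_1\varphi_1+m_2\varphi_2)} .\tag{3}$$
Here $\sigma$ is a metric on the two dimensional orbit space, and $\phi$ is a real function on it. The slice $\Sigma=\{t=0\}$ has metric $\gamma$, connection $D$ and extrinsic curvature $K$.

Fix $m=(m_1,m_2)\in\mathbb Z^2$ and one of the following backgrounds $g_0$:

1. a non-extremal MP BH [9], with $w>0$ given by (1);
2. a balanced Emparan–Reall ring [10], with $w>0$ given by (1);
3. Minkowski space, with any $w>0$.

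We write
$$g=g_0+h,\qquad \mu^2=w^2+\varepsilon^2,\qquad \beta=\frac{8w^2M_0}{3\pi},$$
where $M_0$ is the mass of $g_0$. Varying $\mu$ at fixed $w$ is equivalent to the converse, by a change of length unit. Unlabelled geometric quantities refer to $g_0$, and $\bar h=h-\frac12g_0\,\mathrm{tr}\,h$.

In Cartesian coordinates $x\in\mathbb R^4$ near infinity, $g_0$ is flat up to $O(|x|^{-2})$, and $w^2g_0^{tt}=-w^2-\beta|x|^{-2}+O(|x|^{-3})$. Let $r\ge1$ be a smooth invariant function equal to $|x|$ there. Let $\zeta(r)$ be a fixed cutoff, supported in that region and equal to 1 near infinity.

### 2.3 Boundary conditions

We treat the horizon like an axis, in the spirit of [11]. Near it, use the angles $\varphi_i-\Omega_it$ and Kruskal coordinates $(s\sinh\kappa t,\,s\cosh\kappa t)$, where $\kappa$ is the surface gravity. Substitute $\kappa t=-i\vartheta$ and regard $(s,\vartheta)$ as polar coordinates on a disc. Admissible components do not depend on $t$, so the substitution commutes with all tensor operations. By (1), $\Psi$ does not depend on $t$ either.

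An admissible symmetric tensor is smooth in Kruskal coordinates exactly when its image is a smooth complex tensor on disc × horizon. Both conditions say that it has the form
$$A\,(ds^2-\kappa^2s^2dt^2)+B\,s^2ds^2+s\,ds\,\mathbf a+s^2dt\,\mathbf b+\mathbf c ,$$
where the functions $A,B$, the 1-forms $\mathbf a,\mathbf b$ and the tensor $\mathbf c$ on the horizon depend smoothly on $s^2$. We require $h$ and $\Psi$ to be regular in this chart and on the axes. For small $h$, the metric $g$ then has a regular horizon with the same $\kappa$ and $\Omega_i$ as $g_0$, and no conical singularity.

The image of $g_0$ is Riemannian at $s=0$, so $\Box$ is strongly elliptic in a thin collar. Elsewhere $g_0^{-1}=\gamma^{-1}-N^{-2}(\partial_t+W_i\eta_i)^2$, and Killing derivatives act algebraically on admissible fields. Hence $\Box$ is elliptic on admissible fields everywhere, including the ergoregion. Integrals over $\Sigma$ use $\sqrt{-g_0}\,d^4x$, so the horizon gives no boundary terms.

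Pointwise norms use an invariant positive definite fibre metric, with the disc chart in the collar. Fix $\alpha=1/50$, and let $|f|^{(l)}_{k,\alpha}$ be the scale invariant Hölder norm on a ball of radius comparable to $l$. We use two kinds of spaces of admissible fields:

- $C^{k,\alpha}_\delta$, with norm $\sup r^\delta|f|^{(r)}_{k,\alpha}$. For $k=2$ we write this norm as $\|f\|_\delta$.
- $E$, the completion of the compactly supported fields in the norm $(\int|\nabla f|^2+r^{-2}|f|^2)^{1/2}$.

### 2.4 Global charges and the main results

Near infinity, $G^{tt}(g)=\frac12(\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj})+O(\|h\|_{3/2}r^{-5})$. The ADM mass of a solution with small $h$ is therefore
$$M=M_0+\int\zeta\,T^{tt}d^4x+O(\|h\|_{3/2}).\tag{4}$$
The angular momenta are $J_i=J_{i,H}+m_iQ$, where $J_{i,H}$ is the horizon Komar integral and $Q$ is the Noether charge [5].

Let $H^1_m$ consist of the functions $u=\phi e^{i(m_1\varphi_1+m_2\varphi_2)}$ in $H^1(\mathbb R^4)$ with $\phi$ real and invariant. Define
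$$\mathcal K(u)=\int|\nabla u|^2-\beta\frac{|u|^2}{|y|^2},\qquad \mathcal D(u)=\iint\frac{|u(y)|^2|u(y')|^2}{|y-y'|^2},$$
$$\mathcal N=\inf_{0\ne u\in H^1_m}\frac{2\,\mathcal K(u)\|u\|_2^2}{\mathcal D(u)},\qquad \Delta M=\frac{3\pi\mathcal N}{8w^2}.\tag{5}$$
Section 3.2 shows that $\Delta M\ge2\pi/w^2$.

**Theorem 1 (existence).** *For every sufficiently small $\varepsilon>0$, equations (2) have an asymptotically flat solution of the form (3), smooth on and outside the horizon. It has the same horizon topology, $\kappa$ and $\Omega_i$ as $g_0$, and $\phi>0$ off the axes. It satisfies $\nabla^a\bar h_{ab}=0$ and*
$$\|h\|_{3/2}\le C\varepsilon^{1/2},\qquad |\psi|\le C\varepsilon^2(1+\varepsilon r)^{-3}.$$
*As $\varepsilon\to0$,*
$$M\to M_0+\Delta M,\qquad Q\to\Delta M/w,\qquad J_i\to J_i(g_0)+m_i\Delta M/w .$$

**Theorem 2 (sharpness).** *Let $(g_0+h_j,\Psi_j)$ be smooth admissible solutions of (2) with field masses $\mu_j\ge w$. Assume that $\Psi_j\neq0$ has finite energy, that $\nabla^a(\bar h_j)_{ab}=0$, and that $\|h_j\|_{3/2}\to0$. Then $\mu_j\to w$ and $\liminf M_j\ge M_0+\Delta M$.*

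Theorem 2 allows nodes and assumes nothing about the size or shape of the cloud.

## 3 Solutions with arbitrary spins

### 3.1 The vacuum limit: Myers–Perry BHs and black rings

We need two properties of $g_0$. The first is that it cannot bind the scalar field by itself. Put $p=m_id\varphi_i-w\,dt$ and $V=w^2+g_0^{-1}(p,p)$.

**Lemma 1.** $V\ge0$ *outside the horizon.*

*Proof.* The flat case is immediate.

For MP, let $x$ denote the square of the Boyer–Lindquist radius, and put
$$(n_1,n_2)=(\sin\theta,\cos\theta),\qquad \Pi=\prod_i(x+a_i^2),\qquad S=\Pi\sum_i\frac{n_i^2}{x+a_i^2}.$$
The Killing block of the metric is
$$-dt^2+\sum(x+a_i^2)n_i^2d\varphi_i^2+\frac{r_0^2}{S}\Big(dt-\sum a_in_i^2d\varphi_i\Big)^2 .$$
Here $\Pi-r_0^2x=(x-x_+)(x-x_-)$ with $x_+>x_-\ge0$, and $\Omega_i=a_i/(x_++a_i^2)$. Inverting this rank one modification and using (1) gives
$$V=\mathcal C-\frac{r_0^2\,\Pi}{S}\,\frac{x-x_+}{x-x_-}\Big(\sum\frac{m_i\Omega_i}{x+a_i^2}\Big)^2,\qquad \mathcal C=\sum\frac{m_i^2}{(x+a_i^2)n_i^2}.$$
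By Cauchy–Schwarz the squared sum is at most $\mathcal C\,(S/\Pi)\max\Omega_i^2$. Since $r_0^2\Omega_i^2=(a_i^2+x_-)/(a_i^2+x_+)<1$, we obtain $V\ge0$.

For the ring, use the coordinates $|x|\le1$, $-1/\nu\le y\le-1$ of [10], with $F(\xi)=1+\lambda\xi$ and $0<\nu<\lambda<1$. Balance requires $\lambda=2\nu/(1+\nu^2)$. With $\tilde\varphi$ a constant multiple of $\varphi_1$, the $(t,\tilde\varphi)$ block is
$$-\frac{F(y)}{F(x)}\Big(dt-C_0R_0\frac{1+y}{F(y)}d\tilde\varphi\Big)^2+\frac{R_0^2F(x)(y^2-1)(1+\nu y)}{(x-y)^2F(y)}d\tilde\varphi^2,\qquad C_0^2=\lambda(\lambda-\nu)\frac{1+\lambda}{1-\lambda}.$$
Condition (1) says that $p_{\tilde\varphi}+C_0R_0(1+y)p_t/F(y)$ vanishes at $y=-1/\nu$. It follows that
$$V=\frac{m_2^2}{H_{22}}+\frac{w^2\lambda(x-y)}{F(x)(y^2-1)}\,\Lambda,\qquad F(y)\Lambda=\frac{1-\lambda^2}{\lambda-\nu}(x-y)(1+\nu y)-F(x)(y^2-1).$$
The last expression is quadratic in $y$ and vanishes at $y=-1/\lambda$, so $\Lambda$ is affine in $y$. At $y=-1$ that expression is non-negative and $F(y)>0$. At $y=-1/\nu$ both are negative. Hence $\Lambda\ge0$ throughout. ∎

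Letting $r\to\infty$ gives $\beta\le|m|^2$, where $|m|=|m_1|+|m_2|$. The operator $L_\varepsilon=\mu^2-\Box$ on admissible scalar fields has quadratic form
$$q(\psi)=\int|D\phi|^2+(V+\varepsilon^2)\phi^2 .$$
Now $V-H^{ij}m_im_j=O(r^{-2})$. Lemma 1 and Hardy's inequality therefore give, uniformly in $\varepsilon$,
$$q(\psi)\asymp\int|D\psi|^2+(r^{-2}+\varepsilon^2)|\psi|^2 .\tag{6}$$

The second property is rigidity at fixed $\kappa$ and $\Omega_i$. Let $P=-\Box$ on functions and 1-forms, and let $Ph_{ab}=-\Box h_{ab}-2R_{acbd}h^{cd}$ on symmetric tensors.

**Lemma 2.** *In each case $P$ is an isomorphism $E\to E^*$, and also $C^{2,\alpha}_\delta\to C^{0,\alpha}_{\delta+2}$ for $0<\delta<2$.*

*Proof.* **(a) Reduction to injectivity.** $P$ is strongly elliptic, and at infinity it equals $-\Delta+O(r^{-2})\partial^2+O(r^{-3})\partial+O(r^{-4})$. By the Gårding and Hardy inequalities, adding a large compactly supported potential makes it coercive on $E$. So $P:E\to E^*$ is Fredholm of index zero.

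On $\mathbb R^4$ the Laplacian is an isomorphism between each of the stated pairs of spaces [12]. By a Neumann series, so is an operator equal to $P$ outside a large ball and close to $-\Delta$ everywhere. This reduces any source to a compactly supported one. It also shows that a solution with such a source, lying in one of the spaces, lies in all of them. With Schauder estimates, it remains to prove injectivity.

**(b) Functions and 1-forms.** For invariant functions use the maximum principle. An admissible 1-form $v$ has components only along the orbit space, so $|dv|^2\ge0$ (compare [13]). If $\Box v=0$, then
$$\int\tfrac12(dv)_{ab}(dv)^{ab}+(\nabla\cdot v)^2=0 .$$
Thus $v=df$ with $f$ harmonic and convergent at infinity, and $v=0$.

Now suppose $Ph=0$. In flat space $h=0$, so assume there is a horizon. The form $\nabla^a\bar h_{ab}$ is annihilated by $\Box$ and hence vanishes. So $h$ solves the linearised vacuum equations. We show that it is pure gauge by linearising the uniqueness argument of [14].

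**(c) Explicit perturbations.** Put $n_0=3$ for MP and $n_0=4$ for the ring. Varying parameters gives linearised solutions $h_1,\dots,h_{n_0}$. No non-trivial combination of them preserves all of $\kappa$, $\Omega_1$, $\Omega_2$ and, for the ring, the cone angle on the inner disc.

For MP, put $\sin\theta_\pm=(a_1\pm a_2)/r_0$. Then
$$\kappa^{-1}=\tfrac12r_0(\sec\theta_++\sec\theta_-),\qquad (\Omega_1\pm\Omega_2)/\kappa=\tan\theta_\pm ,$$
so $(\kappa,\Omega_1,\Omega_2)$ are coordinates on the family.

For balanced rings $\Omega_1/\kappa=2\nu/\sqrt{1-\nu^2}$, so varying $R_0$ and $\nu$ changes $\kappa$ and $\Omega_1$ independently. Varying $\lambda$ off balance changes the cone angle $2\pi\frac{1+\nu}{1-\nu}\sqrt{\frac{1-\lambda}{1+\lambda}}$ and keeps $\Omega_2=0$. Finally, the balanced family of [15] is smooth in the square root $\varsigma$ of its second spin parameter. Its inverse metric (Durkee, eq. (4)) gives $|\Omega_2/\Omega_1|=(1+\nu^{-2})\varsigma+O(\varsigma^2)$.

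**(d) Weyl gauge.** In these families, identify the orbit spaces smoothly, preserving their edges and the coordinates at infinity. Let $k=c_0h+\sum c_jh_j$, let a dot denote variation along $k$, and put $\rho=N\sqrt{\det H}$. Then $\dot\sigma$ and $\dot\rho/\rho$ are smooth and even across the edges. Moreover $\dot\gamma$ and $\dot\rho/\rho$ are $O(r^{-3/2})$, and $\dot K=O(r^{-5/2})$, uniformly up to the edges.

The linearised equations provide potentials $\dot z$ and $\dot Y_i$ for the variations of
$$dz=\star_\sigma d\rho,\qquad dY_i=*(\eta_1\wedge\eta_2\wedge d\eta_i)=\pm2\,\mathrm{vol}_\gamma(\eta_1,\eta_2,K\eta_i,\cdot).$$
The function $\dot z$ is smooth, even and $O(r^{1/2})$, and
$$|d\dot Y_i|\le C|\eta_1||\eta_2||\eta_i|\,r^{-5/2}.\tag{7}$$
So $\dot Y_i$ is constant on each of the two components of the union of the axes.

The orbit space has $n_0-1$ corners. Require $\dot z=0$ at all corners and $\dot Y_i=0$ on all axes. After adjusting additive constants, these are $n_0$ linear conditions. Choose $(c_0,\dots,c_{n_0})\neq0$ satisfying them.

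The vector field $Z=\dot\rho\,\partial_\rho+\dot z\,\partial_z$ is smooth and admissible away from the corners. Near a corner, and near infinity, there are polar radii $\xi_1,\xi_2$ in which, to leading order and up to a common factor, $\rho\simeq\xi_1\xi_2$ and $z-z_0\simeq\frac12(\xi_1^2-\xi_2^2)$. Write $Z=\sum b_i\xi_i\partial_{\xi_i}$ and solve $Z\log\rho=\dot\rho/\rho$, $Zz=\dot z$. The $b_i$ are bounded at the corners, because $\dot z=O(\xi_1^2+\xi_2^2)$ there. At infinity they are $O(r^{-3/2})$.

**(e) The Jacobi field.** In vacuum, $\Phi=(H,Y)$ is a harmonic map from $\mathbb R^3\setminus\{\rho=0\}$ to the non-positively curved space $SL(3,\mathbb R)/SO(3)$, whose metric is
$$\tfrac14(\mathrm{tr}\,H^{-1}dH)^2+\tfrac14\mathrm{tr}(H^{-1}dH)^2+\frac{H^{ij}dY_idY_j}{2\det H}.$$
The map determines $W_i$ and the logarithm of the conformal factor of $\sigma$ up to constants [14,16]. The perturbation $k-\mathcal L_Zg_0$ preserves $\rho$ and $z$. Hence $\Xi=\dot\Phi-Z\Phi$ is a Jacobi field, and $|\Xi|^2$ is subharmonic.

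We claim that $|\Xi|\le Cr^{-3/2}$. The $H$ part of $\dot\Phi$ is bounded by $C|\dot\gamma|$. For the $Y$ part, integrate (7) from the nearest axis and use $\det H\asymp|\eta_1|^2|\eta_2|^2$. The term $Z\Phi$ is controlled by (d), since each $\xi_i\partial_{\xi_i}\Phi$ is bounded. A line in $\mathbb R^3$ has zero capacity, so the maximum principle gives $\Xi=0$. The remaining constants vanish by decay, and $k=\mathcal L_Zg_0$.

**(f) Conclusion.** Away from the corners, $\sum c_jh_j=\mathcal L_Zg_0-c_0h$ is regular in the sense of Section 2.3. It therefore preserves $\kappa$, $\Omega_i$ and the cone angle. By (c), $c_j=0$ for $j\ge1$, so we may take $c_0=1$. Then $\Box Z_b=\nabla^a\bar h_{ab}=0$ away from the corners. These have codimension four and $Z$ is locally bounded, so they are removable. Since $Z=O(r^{-1/2})$, step (b) gives $Z=0$. Thus $h=0$. ∎

### 3.2 The solitonic limit: Newtonian boson stars

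Rescaling $y$ shows that $\inf(\mathcal K+\|u\|_2^2)^2/\mathcal D=2\mathcal N$. Suitably normalised minimisers solve
$$-\Delta u-\frac{\beta}{|y|^2}u+u=\big(|y|^{-2}*|u|^2\big)u .\tag{8}$$
For $m=0$ and $\beta=0$ this is the mass-critical Hartree equation [17]. The existence of a minimiser in our setting will follow from Section 3.3.

Since $\beta\le|m|^2$, we have $\mathcal K(u)\ge\|\nabla\phi\|_2^2$. The sharp Sobolev inequality on $\mathbb R^4$ is $\|f\|_4^2\le s_4^{-1}\|\nabla f\|_2^2$, with $s_4^2=32\pi^2/3$ [18]. Applying it in dual and in direct form,
$$\mathcal D\le\frac{4\pi^2}{s_4}\|\phi\|_{8/3}^4\le\frac{4\pi^2}{s_4}\|\phi\|_2^2\|\phi\|_4^2\le\frac38\,\|u\|_2^2\,\mathcal K .\tag{9}$$
Hence $\mathcal N\ge16/3$ and $\Delta M\ge2\pi/w^2$.

The next estimate is sublinear in $R$. It will let us avoid any non-degeneracy assumption on solutions of (8). Put $\tilde\omega=1+|y|$, $\tilde l=|y|/\tilde\omega$ and $\varrho=\tilde l^{-3/2}\tilde\omega^{-3}$.

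**Lemma 3.** *Let $u\in H^1_m$ satisfy $\|u\|_{H^1}\le A$ and $|u|+\tilde l|\nabla u|\le R\tilde\omega^{-3}$, with $R\ge1$. Let $\tilde U=|y|^{-2}*|u|^2$. Then $|\tilde Uu|^{(\tilde l)}_{0,\alpha}\le C_AR^{0.97}\varrho$.*

*Proof.* Hardy's inequality gives $\tilde U\le C_A$. For large $|y|$ put $d=|y|^{1/3}$. The ball $B(y,2d)$ has at least $C^{-1}|y|/d$ disjoint images under the diagonal rotation. It therefore carries squared $H^1$ norm at most $C_Ad/|y|$. By Hardy's inequality centred at $y$, the ball $B(y,d)$ contributes at most $C_Ad/|y|$ to $\tilde U(y)$. Its complement contributes at most $A^2d^{-2}$. Thus $\tilde U\le C_A\tilde\omega^{-2/3}$.

Next, $\int_{B(y,\tilde l/2)}|u|^2\le C_A\tilde l^2$, and $|u|\ge|u(y)|/2$ on a ball of radius comparable to $\tilde l|u(y)|/R$. Hence $|u|\le C_AR^{2/3}\tilde l^{-1/3}$. Combine this with $|u|\le R\tilde\omega^{-3}$, using the exponents $2/9$ and $7/9$. This gives $|\tilde Uu|\le C_AR^{25/27}\varrho$.

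The scaled $C^1$ norm of $\tilde Uu$ is at most $CR^3\varrho$. Interpolation gives the exponent $\frac{25}{27}(1-\alpha)+3\alpha<0.97$. ∎

### 3.3 Hairy black holes

We now prove Theorem 1. Put $\omega=1+\varepsilon r$, $l=r/\omega$ and $c=16w^4/3\pi$. For admissible scalar fields define
$$\|\psi\|_{\mathcal X}=\sup\varepsilon^{-2}\omega^3|\psi|^{(l)}_{2,\alpha},\qquad \|f\|_{\mathcal Y}=\sup\varepsilon^{-4}\varrho(\varepsilon r)^{-1}|f|^{(l)}_{0,\alpha},\qquad \|\psi\|^2=\langle\psi,\psi\rangle=\varepsilon^{-2}q(\psi).$$
All constants are independent of $\varepsilon$.

**Step 1: the scalar resolvent.** We claim that
$$\|L_\varepsilon^{-1}f\|_{\mathcal X}\le C\|f\|_{\mathcal Y}.\tag{10}$$
By (6), $\psi=L_\varepsilon^{-1}f$ exists, and it decays by local elliptic estimates. By Lemma 1, $(\varepsilon^2-\Box)|\psi|\le|f|$ wherever $\psi\ne0$.

Let $B$ be the decaying radial solution of $(1-\Delta)B=\varrho$ on $\mathbb R^4$. It satisfies $0<B\le C\tilde\omega^{-3}$ and $|B''|+|B'|/|y|\le C\varrho$. Therefore
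$$(\varepsilon^2-\Box)\big[\varepsilon^2B(\varepsilon r)\big]=\varepsilon^4\varrho(\varepsilon r)\big(1+O(r^{-2})\big).$$
This is at least $\frac12\varepsilon^4\varrho$ outside a fixed compact set, and it is $O(\varepsilon^{5/2})$ inside.

Use Lemma 2 to find $b\ge0$, with $\|b\|_{3/2}<\infty$, such that $-\Box b$ is a non-negative bump function equal to 1 on that set. Add to the barrier a large multiple of $\varepsilon^{5/2}b$, cut off at $r\sim1/\varepsilon$. The cutoff error is $O(\varepsilon^6)$. The result is $O(\varepsilon^2\omega^{-3})$, and its image under $\varepsilon^2-\Box$ is at least $\frac14\varepsilon^4\varrho$. The maximum principle and Schauder estimates at scale $l$ give (10).

**Step 2: the metric.** Put
$$\mathfrak j=\sqrt{g/g_0},\qquad v_b=\nabla^a\bar h_{ab},\qquad C^a_{bc}=\Gamma^a_{bc}(g)-\Gamma^a_{bc}(g_0).$$
Consider the first order, gauge fixed action
$$I(h,\psi)=\frac1{16\pi}\int\Big[\mathfrak j\,g^{ab}\big(C^c_{ab}C^d_{cd}-C^c_{ad}C^d_{bc}\big)+\tfrac12v^av_a\Big]+q_g(\psi),\qquad q_g(\psi)=\int\mathfrak j\,\mathcal L .$$
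It converges for small $h\in C^{2,\alpha}_{3/2}$ and $\psi\in\mathcal X$. Since $g_0$ is Ricci flat, its Euler–Lagrange equations are
$$\mathfrak j\,G^{ab}-\big(\nabla^{(a}v^{b)}-\tfrac12g_0^{ab}\nabla\cdot v\big)=8\pi\,\mathfrak j\,T^{ab},\tag{11}$$
$$L_g\psi:=e^{iwt}\,\mathfrak j\,(\mu^2-\Box_g)\Psi=0 .\tag{12}$$
The left side of (11) is $\frac12P\bar h$ plus terms at least quadratic in $h$. For $\varepsilon\le1$ and small $h$, the source is
$$\mathfrak jT=2w^2|\zeta\psi|^2\,\partial_t\otimes\partial_t+T',\qquad |T'|\le C\big(|\psi|+|D\psi|\big)\big(|D\psi|+(r^{-1}+\varepsilon)|\psi|\big).\tag{13}$$

Let $\|\psi\|_{\mathcal X}\le R$. Then $|\mathfrak jT|^{(r)}_{0,\alpha}\le C_R\varepsilon^4\omega^{-5}$, while $|T'|^{(r)}_{0,\alpha}\le C_R\varepsilon^4r^{-1}\omega^{-4}$. For small $\varepsilon$, Lemma 2 and the contraction principle give a unique small solution $h[\psi]$ of (11) in $C^{2,\alpha}_{3/2}$. It is analytic in $\psi$. Applying Lemma 2 with both weights gives
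$$\|h\|_{3/2}\le C_R\varepsilon^{1/2},\qquad\|h\|_{1/2}\le C_R\varepsilon^{3/2}.\tag{14}$$

Let $U=|x|^{-2}*|\zeta\psi|^2$, which obeys the same bounds, and define $h^N$ by $\bar h^N=(8w^2/\pi)\,\zeta U\,dt^2$. Then $P(\bar h-\bar h^N)$ has norm $O_R(\varepsilon^{3/2})$ in $C^{0,\alpha}_{7/2}$. Indeed, it consists of $T'$, terms of size $r^{-4}U$, terms supported where $\zeta\neq1$, and quadratic terms bounded by $\|h\|_{1/2}\|h\|_{3/2}$. So $\|h-h^N\|_{3/2}=O_R(\varepsilon^{3/2})$.

In five dimensions $h^N_{tt}=\frac23\bar h^N_{tt}$, up to a relative error $O(r^{-2})$. Also
$$(L_\varepsilon-L_g)\psi=w^2\zeta h_{tt}\psi+O\big(l^{-1}|h|^{(r)}_{2,\alpha}|\psi|^{(l)}_{2,\alpha}\big).$$
Using the second bound of (14) in this error, we conclude that
$$\big\|(L_\varepsilon-L_g)\psi-c\,\zeta^2U\psi\big\|_{\mathcal Y}\le C_R\,\varepsilon .\tag{15}$$

**Step 3: the reduced action.** With $g=g_0+h[\psi]$, define
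$$\mathcal F(\psi)=\varepsilon^{-2}I(h[\psi],\psi),\qquad \mathsf A\psi=L_\varepsilon^{-1}(L_\varepsilon-L_g)\psi,\qquad \mathsf D(\psi)=c\,\varepsilon^{-2}\mathcal D(\zeta\psi).$$
Since (11) holds, $d\mathcal F(\psi)\chi=2\langle\psi-\mathsf A\psi,\chi\rangle$. Fixed points of $\mathsf A$ solve (12).

Apply Lemma 3 to $\varepsilon^{-2}(\zeta\psi)(y/\varepsilon)$, and use (6), (10) and (15). For $\|\psi\|\le A$ and $\|\psi\|_{\mathcal X}\le R$ this gives
$$\|\mathsf A\psi\|_{\mathcal X}\le C_A(1+\|\psi\|_{\mathcal X})^{0.97}+C_R\varepsilon .\tag{16}$$
Moreover, (15) gives
$$\mathcal F(\lambda\psi)=\lambda^2\|\psi\|^2-\tfrac12\lambda^4\mathsf D(\psi)+O_R(\varepsilon).\tag{17}$$
The factor $\lambda$ enters (11) only by multiplying the source by $\lambda^2$. So Step 2 also works for bounded complex $\lambda$, and by Cauchy's estimates (17) may be differentiated in $\lambda$.

**Step 4: minimisation.** We minimise over a bounded set and use its invariance under $\mathsf A$ to obtain a true critical point. This is related to a principle of Moameni [19].

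Fix an integer $j\ge1$. Choose $u_0\in H^1_m\cap C^\infty_c(\mathbb R^4\setminus0)$ with $(\mathcal K(u_0)+\|u_0\|_2^2)^2<(2\mathcal N+1/j)\mathcal D(u_0)$. Let
$$\mathcal S=\big\{\psi:\ \|\psi\|=1,\ \ \|\psi\|_{\mathcal X}\le R,\ \ \mathsf D(\psi)\ge c/(2\mathcal N+2)\big\}.$$
Take $R$ large and then $\varepsilon$ small. Then $\mathcal S$ contains the normalisation of $\varepsilon^2u_0(\varepsilon x)$, for which $\mathsf D$ tends to a limit greater than $c/(2\mathcal N+1/j)$. By (6) and (9), $\mathsf D$ is bounded on $\mathcal S$, independently of $R$ and $j$.

By (17), for $\psi\in\mathcal S$ the function $\mathcal F(\lambda\psi)$ has a unique non-degenerate maximum at $\lambda(\psi)=\mathsf D^{-1/2}+O_R(\varepsilon)$. Its value is
$$\mathcal J(\psi)=\frac1{2\mathsf D(\psi)}+O_R(\varepsilon).$$
For fixed $\varepsilon$, the set $\mathcal S$ is compact in the $C^2$ norm with weight $r^{5/2}$. Both $h[\lambda\psi]$ and $\mathcal J$ are continuous in that norm. So $\mathcal J$ has a minimiser $\psi_1$, and comparison with $u_0$ gives $\mathsf D(\psi_1)>c/(2\mathcal N+1/j)$. In particular the last constraint in $\mathcal S$ is inactive.

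Put $\lambda=\lambda(\psi_1)$ and $\psi=\lambda\psi_1$. Maximality in $\lambda$ gives
$$\langle\mathsf A\psi-\psi,\psi\rangle=0 .$$
The number $\lambda$ is bounded above and below independently of $R$ and $j$. So (16) gives $\|\mathsf A\psi\|_{\mathcal X}\le\lambda R$, if $R$ was chosen large enough.

For $0\le s\le1$, the field $\psi_s=\psi+s(\mathsf A\psi-\psi)$ thus satisfies $\|\psi_s\|_{\mathcal X}\le\lambda R$. By the orthogonality above, $\|\psi_s\|\ge\lambda$. Hence $\psi_s/\|\psi_s\|\in\mathcal S$ for small $s\ge0$. Since $\mathcal F$ is stationary along the ray through $\psi$,
$$0\le\frac{d}{ds}\Big|_{s=0}\mathcal J\Big(\frac{\psi_s}{\|\psi_s\|}\Big)=d\mathcal F(\psi)(\mathsf A\psi-\psi)=-2\|\mathsf A\psi-\psi\|^2 .$$
Therefore $\mathsf A\psi=\psi$, and $\psi\neq0$.

Inserting this in (16) bounds $\|\psi\|_{\mathcal X}$ independently of $R$ and $j$, once $C_R\varepsilon\le1$. Let $j\to\infty$ sufficiently slowly as $\varepsilon\to0$. We obtain solutions of (11) and (12) for all small $\varepsilon$, with
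$$\|\psi\|_{\mathcal X}\le C,\qquad \|\psi\|\ge C^{-1},\qquad \mathsf D(\psi)=\|\psi\|^2+o(1),\qquad \|\psi\|^4/\mathsf D(\psi)\le2\mathcal N/c+o(1).\tag{18}$$

**Step 5: removing the gauge term.** The system (11), (12) is elliptic, so the solution is smooth. Let $S^{ab}=\nabla^{(a}v^{b)}-\frac12g_0^{ab}\nabla\cdot v$. By (11), $S^{ab}=\mathfrak j(G^{ab}-8\pi T^{ab})$. The Bianchi identity and (12) give $\nabla_aS^{ab}+C^b_{ac}S^{ac}=0$, that is,
$$\Box v^b=-2C^b_{ac}S^{ac}.$$
Schauder estimates put $v$ in $C^{2,\alpha}_{3/2}$. Lemma 2 then gives $\|v\|_{3/2}\le C\varepsilon^{1/2}\|v\|_{3/2}$. So $v=0$, and (2) holds.

**Step 6: the charges.** Put $u_\varepsilon=\sqrt c\,\varepsilon^{-2}(\zeta\psi)(y/\varepsilon)$. By (18), every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u$ in $C^2_{loc}(\mathbb R^4\setminus0)$. The weighted bounds give dominated convergence in $H^1$ and in each term of $\|\psi\|^2$ and $\mathsf D$. Thus $u\ne0$, and
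$$\mathcal K+\|u\|_2^2=\mathcal D,\qquad (\mathcal K+\|u\|_2^2)^2\le2\mathcal N\mathcal D\le4\mathcal K\|u\|_2^2 .$$
This forces $\mathcal K=\|u\|_2^2=\mathcal N$. So $u$ attains (5) and solves (8), and $\int|\psi|^2\to\mathcal N/c$.

By (4) and (13), $M-M_0\to2w^2\mathcal N/c=\Delta M$. Likewise $Q\to2w\mathcal N/c$. The horizon integrals $J_{i,H}$ converge to their vacuum values by (14). This proves the limits in Theorem 1.

**Step 7: absence of nodes.** Replacing the amplitude of $u$ by its absolute value gives another minimiser. By the strong maximum principle, the amplitude does not vanish off the axes. Choose the sign of $\psi$ so that it is positive.

Let $\chi$ be the field whose amplitude is the negative part of $\phi$. Testing (12) with $\chi$ gives $q_g(\chi)=0$. By (14),
$$q(\chi)\le o(1)\,q(\chi)+C\varepsilon^2\int(\varepsilon r)^{-1/2}|\chi|^2 .$$
For small fixed $a$, the regions $\varepsilon r<a$ and $\varepsilon r>1/a$ contribute at most $Ca^{1/2}q(\chi)$, by (6). In between, the rescaled support of $\chi$ has measure tending to zero. By Hölder and Sobolev, that region contributes $o(1)q(\chi)$.

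Hence $\chi=0$ for small $\varepsilon$, and the strong maximum principle gives $\phi>0$ off the axes. This completes the proof of Theorem 1. ∎

### 3.4 The mass gap

We now prove Theorem 2. Drop the index $j$ and write $\tau=\|h\|_{3/2}\to0$, $q=q(\psi)$ and $n=\int|\psi|^2$. Since $v=0$, the fields solve (11) and (12).

**Step 1: basic bounds.** The energy density dominates $|D\psi|^2+w^2|\psi|^2$. Einstein's equations therefore give
$$|\psi|+|D\psi|\le C\tau^{1/2}r^{-7/4}.\tag{19}$$
From $q_g(\psi)=0$ we get $q\le C\tau(q+n)$, so $\varepsilon^2n\le q\le C\tau n$. In particular $\mu\to w$.

By (4), (6) and (13),
$$M-M_0=(2w^2+o(1))\,n+o(1).\tag{20}$$
We may therefore assume that $n$ is bounded.

By (13) and (19), $\|T'\|_{E^*}\le C\|rT'\|_2=o(\sqrt q)$. The main term of (13) has $E^*$ norm at most $C\mathcal D(\zeta\psi)^{1/2}\le C\sqrt q$. The nonlinear terms on the left of (11) have the form $\nabla O(h\nabla h)+O(|\nabla h|^2)$, so their $E^*$ norm is at most $C\tau\|h\|_E$. Lemma 2 gives $\|h\|_E\le C\sqrt q$. Thus
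$$\int e\le Cq,\qquad e:=|D\psi|^2+(r^{-2}+\varepsilon^2)|\psi|^2+|\nabla h|^2+r^{-2}|h|^2 .$$

**Step 2: the energy escapes to infinity.** On compact sets, $P\bar h/\sqrt q$ and $L_0\psi/\sqrt q$ tend to zero in $H^{-1}$. Weak limits of $(h,\psi)/\sqrt q$ are therefore finite energy solutions of the homogeneous equations. They vanish by Lemma 2 and (6). Rellich's theorem and interior elliptic estimates give strong local convergence to zero in $H^1$. Hence
$$\int r^{-1/2}e=o(q).\tag{21}$$

Write $\mathcal K$, $\mathcal D$ for their values on $\zeta\psi$, and let $\tilde n=\|\zeta\psi\|_2^2=n+O(q)$. By (21), equation (11) reduces to
$$-\Delta(\zeta\bar h)=32\pi w^2|\zeta\psi|^2dt^2+o(\sqrt q)\qquad\text{in }\dot H^{-1}(\mathbb R^4).$$
Let $\mathcal Q(\partial h)$ be the flat quadratic part of the gravitational Lagrangian in $I$. Solving this Poisson equation gives
$$\int\zeta\,w^2h_{tt}|\psi|^2=c\mathcal D+o(q),\qquad \int\zeta\,\mathcal Q=\tfrac12c\mathcal D+o(q).\tag{22}$$
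The second relation holds because the exact solution of the Poisson equation is a critical point of $\int\mathcal Q-w^2h_{tt}|\zeta\psi|^2$.

**Step 3: the virial identity.** On the support of $\zeta$, the Lagrangian of $I$, as a function of $x$, $f=(h,\psi)$ and $\partial f$, is
$$\mathscr L=|\partial\psi|^2+\big(\varepsilon^2-\beta r^{-2}-w^2h_{tt}\big)|\psi|^2+\mathcal Q+\mathscr L' .$$
The remainder satisfies
$$|\mathscr L'|+r|\mathscr L'_x|+|\partial f||\mathscr L'_{\partial f}|\le Cr^{-1/2}e .$$
Indeed, each of its terms is of one of two kinds. Either it is a term of size $e$ times a factor $O(r^{-1}+|h|)$, or it has size $|h||\psi||\partial\psi|$ or $|h|^2|\psi|^2$ and is controlled by (19). By (21) the remainder is negligible.

Then $q_g(\psi)=0$ and (22) give
$$q=\mathcal K+\varepsilon^2\tilde n+o(q)=c\mathcal D+o(q).$$
For $Z=\zeta x^i\partial_i$, the Euler–Lagrange equations imply
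$$\int(\partial_iZ^i)\mathscr L+Z^i\mathscr L_{x^i}-(\partial_iZ^k)\,\partial_kf\cdot\mathscr L_{\partial_if}=0 .$$
All terms are integrable, so there is no contribution from infinity. With (21) and (22), this reads
$$2\mathcal K+4\varepsilon^2\tilde n-4c\mathcal D+c\mathcal D=o(q).$$
Eliminating $\varepsilon^2\tilde n$ gives $2\mathcal K=c\mathcal D\,(1+o(1))$. By (5),
$$\mathcal N\le\frac{2\mathcal K\tilde n}{\mathcal D}=c\,n+o(1).$$
Together with (20), this proves Theorem 2. ∎

## 4 Further remarks

The gap depends on the vacuum BH only through $\beta=8w^2M_0/3\pi$. A ring and a spherical BH with the same $M_0$, $w$ and $m$ have the same gap. As an infimum of decreasing affine functions, $\mathcal N$ is concave and decreasing in $\beta$.

Trial functions give explicit upper bounds. For $m=(1,0)$, the main case of [5], take $u\propto(y_1+iy_2)e^{-|y|^2/2}$ with $\|u\|_2=1$. Then $\mathcal K=3-\beta/2$, and a Fourier transform gives
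$$\mathcal D=\int_0^\infty e^{-2s}(1-s+s^2/3)\,ds=\tfrac13 .$$
Hence
$$2\pi\le w^2\Delta M\le\tfrac{9\pi}{8}(6-\beta).$$
As a check on the normalisation, the analogous Gaussian for the doublet of [4] has $\mathcal K=3$ and $\mathcal D=5/16$ at $\beta=0$. Formula (5) then gives $36\pi/5\approx22.6$, just above the value $22.11$ reported there for the limiting boson star.

Our results concern $w/\mu$ close to 1. They do not cover the extremal boundary or the spirals found numerically in [4,5], and they do not address uniqueness, stability or continuity in $\varepsilon$. Beyond its symmetries and asymptotics, the background enters the proofs only through Lemmas 1 and 2. Both theorems therefore extend to any doubly spinning ring, and any choice of indices, for which these two lemmas can be verified.
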